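\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lmod}{\mbox{-}\mathbf{mod}}
\newcommand{\oH}{\overline H}
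\newcommand{\oA}{\overline A}

\begin{document}

\title{Cyclic operators, Hopf orders, and Cartan determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Brauer's theorem on Cartan invariants from group algebras to the reduction modulo $p$ of any Hopf order in a semisimple Hopf algebra, with no cocommutativity assumed: the Cartan matrix is nonsingular, and its elementary divisors are powers of $p$ dividing the dimension. The proof passes through the Drinfel'd centre. It rests on the fact, obtained from the cyclic operator on tensor powers, that the Cartan determinant of every braided finite tensor category is zero or, up to sign, a power of the characteristic. The theorems of Swan on projective lattices and of Frobenius on $p$-regular elements follow for all such Hopf orders.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

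\section{Introduction}

The Cartan matrix of a finite-dimensional algebra records the composition factors of its indecomposable projective modules. Its determinant is in general unrelated to the ground field, even for symmetric algebras. For the algebra of a finite group $G$ in characteristic $p$, however, a theorem of Brauer \cite{Bra} says that the determinant is a power of $p$, and that all elementary divisors divide $|G|$. Nonsingularity is what lies behind Swan's theorem \cite{Swa} that a projective lattice is locally determined by its character; see \cite{Nic} for this implication in a general setting.

For Hopf algebras the picture is less complete. The determinant may vanish, as it does for Sweedler's algebra. Lorenz \cite{Lor1} showed that it vanishes in the ground field if the Hopf algebra is not semisimple and the square of the antipode is inner; this was extended to tensor categories in \cite[Thm.~2.16]{EO} and in another direction in \cite{LT}. These results concern the characteristic itself and give no control over other prime divisors of a nonzero determinant. On the positive side, Schneider \cite{Sch} treated \emph{cocommutative} Hopf algebras that lift to characteristic zero, obtaining nonsingularity and the analogue of Swan's theorem. For the symmetric categories $\mathrm{Ver}_{p^n}$, the determinant was computed in \cite{BEO} and is again a power of $p$.

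\subsection{Aims and objectives}
The problem we address is whether Brauer's theorem holds for \emph{all} Hopf algebras that lift to a semisimple Hopf algebra in characteristic zero. We are not aware of an earlier answer beyond the cocommutative case, for which we claim no novelty.

The usual proof for groups relies on induction from elementary subgroups, which has no known counterpart here. We replace it by a cyclic symmetry. Tensor powers of a module over a general Hopf algebra carry no such symmetry, but those of an object in the Drinfel'd centre do. The resulting operator is only paracyclic: its $q$-th power on a $q$-fold tensor power is a full twist rather than the identity. Nevertheless, its eigenobjects produce the additive half of a $\delta$-ring structure on the Grothendieck ring, and this half turns out to be enough.

\subsection{Main results}
Theorem \ref{nilpotent} and Corollary \ref{braided} in \S\ref{sec:cyclic} give:

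\begin{theorem}\label{A}
Let $\cB$ be a braided tensor category over an algebraically closed field of characteristic $p\geq 0$. In the quotient of its Grothendieck ring by the classes of any tensor ideal, every torsion element of order prime to $p$ is nilpotent. In particular, if $\cB$ is finite, then its Cartan determinant is zero or, up to sign, a power of $p$.
\end{theorem}

Applying this to the centre, we solve the problem above in Theorem \ref{brauer}:

\begin{theorem}\label{B}
Let $\cO$ be a complete discrete valuation ring of characteristic zero with algebraically closed residue field $k$ of characteristic $p>0$. Let $H$ be a Hopf algebra over $\cO$, free of finite rank $n$, whose generic fibre is semisimple, and put $\oH=k\otimes_\cO H$.
\begin{enumerate}
\item The Cartan matrix of $\oH$ is nonsingular, and its elementary divisors are powers of $p$ dividing $n$.
\item The same holds, with $n^2$ in place of $n$, for every finite tensor category Morita equivalent to $\oH\lmod$ and for every exact module category over such a category.
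\end{enumerate}
\end{theorem}

Part (2) covers, for example, all twists and cocycle deformations of $\oH$, whether or not these lift. In \S\ref{sec:cons} we deduce the theorems of Swan and Frobenius for Hopf orders, and show that Brauer's theorem on the surjectivity of the decomposition map holds after inverting $p$ but not before.

We do not prove the determinant statement of Theorem \ref{A} for arbitrary finite tensor categories without a braiding; see Remark \ref{open}.

Several ingredients have well-known ancestors. Extracting operations from the eigenspaces of a cyclic permutation goes back to Atiyah \cite{Ati}, and rotation operators in tensor categories underlie the higher Frobenius--Schur indicators \cite{NS}. The nilpotence argument is modelled on the one for $\delta$-rings \cite{Joy}, \cite[\S2]{BS}; see \cite{CMNN} for a related passage from rational to local statements. The Casimir element of a Grothendieck ring is studied in \cite{Lor2}, and the trace formula \eqref{regular} is the one behind the class equation of Kac and Zhu \cite{Zhu}.

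\subsection{Notation and conventions}
The symbol $k$ denotes an algebraically closed field of characteristic $p\ge0$. If $p=0$, the only power of $p$ is understood to be $1$, and every nonzero integer counts as prime to $p$. Tensor categories over $k$ are meant in the sense of \cite{EGNO}; in particular they are rigid, objects have finite length, morphism spaces are finite-dimensional, and $\otimes$ is biexact. Associativity constraints are suppressed, and modules are finitely generated. The standard facts on Hopf algebras that we use are collected in Appendix \ref{app}.

\section{Categorical preliminaries}\label{sec:prelim}

\subsection{Tensor ideals and Cartan maps}
We write $\Gr(\cC)$ for the Grothendieck ring of a tensor category $\cC$. As a group it is free on the classes of simple objects, and it is commutative if $\cC$ is braided.

\begin{dfn}
A \emph{tensor ideal} in $\cC$ is a full subcategory $\cI$ closed under finite direct sums, direct summands, and tensoring on either side with arbitrary objects. We denote by $J_\cI\subseteq\Gr(\cC)$ the two-sided ideal spanned by the classes of objects of $\cI$.
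\end{dfn}

The projective objects form a tensor ideal \cite[Prop.~4.2.12]{EGNO}, and we write $J(\cC)$ for the corresponding ideal.

For a finite abelian category $\cM$ over $k$, let $K_0(\cM)$ be the free group on the projective covers $P_S$ of the simple objects $S$. The Cartan matrix is the matrix of the \emph{Cartan map}
\[
c\colon K_0(\cM)\to\Gr(\cM),\qquad P_S\mapsto[P_S].
\]

\begin{dfn}
The \emph{Cartan exponent} $o(\cM)$ is the exponent of the cokernel of $c$ if this cokernel is finite, and $\infty$ otherwise.
\end{dfn}

Thus $o(\cM)$ is finite precisely when the Cartan matrix is nonsingular. In that case it is the largest elementary divisor, and it has the same prime divisors as the determinant.

Recall that a module category $\cM$ over a finite tensor category $\cC$ is \emph{exact} if $P\otimes M$ is projective for all projective $P\in\cC$ and all $M\in\cM$. We take module categories to be finite as abelian categories.

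\begin{lem}\label{transfer}
Let $\cC$ be a finite tensor category.
\begin{enumerate}
\item $o(\cC)$ is the additive order of $1$ in the ring $\Gr(\cC)/J(\cC)$.
\item If $o(\cC)$ is finite, then $o(\cM)$ divides $o(\cC)$ for every exact $\cC$-module category $\cM$.
\item If $o(\cZ(\cC))$ is finite, then $o(\cD)$ divides $o(\cZ(\cC))$ for every finite tensor category $\cD$ Morita equivalent to $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
The cokernel of the Cartan map of $\cC$ is the ring $\Gr(\cC)/J(\cC)$, which gives (1). In (2), exactness says that the cokernel of the Cartan map of $\cM$ is a unital module over this ring.

For (3), the centres $\cZ(\cC)$ and $\cZ(\cD)$ are equivalent finite tensor categories \cite[\S7.16]{EGNO}. The forgetful functor $\cZ(\cD)\to\cD$ is a surjective tensor functor, and therefore preserves projective objects \cite[Cor.~7.13.11 and Thm.~6.1.16]{EGNO}. It thus induces a unital ring homomorphism
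\[
\Gr(\cZ(\cD))/J(\cZ(\cD))\longrightarrow\Gr(\cD)/J(\cD),
\]
and (1) applies.
\end{proof}

\subsection{Generalised eigenobjects}
Let $f$ be an automorphism of an object $X$ in a tensor category. Since $\operatorname{End}(X)$ is finite-dimensional, $X$ is the direct sum of finitely many generalised eigenobjects $X_\lambda$, with $\lambda\in k^\times$. For a subset $\Lambda\subseteq k^\times$, set
\[
(X,f)_\Lambda=\bigoplus_{\lambda\in\Lambda}X_\lambda .
\]
The projection onto this summand is a polynomial in $f$. The same polynomial gives the corresponding projection on every $f$-stable subquotient of $X$. Hence the class of $(X,f)_\Lambda$ is additive along $f$-stable filtrations.

From now on, $q$ is a prime different from $p$, and $\zeta\in k$ is a primitive $q$-th root of unity. We fix a set $\Lambda\subset k^\times$ of representatives for the cosets of $\langle\zeta\rangle$.

\begin{lem}\label{free}
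Suppose that $X=\bigoplus_{i\in\Z/q}X^i$ and that $f$ maps $X^i$ isomorphically onto $X^{i+1}$ for every $i$. Then $[(X,f)_\Lambda]=[X^0]$.
\end{lem}

\begin{proof}
Let $g$ be the automorphism acting on $X^i$ by $\zeta^i$. Then $gf=\zeta fg$, so $g$ maps $X_\lambda$ isomorphically onto $X_{\zeta^{-1}\lambda}$. By the choice of $\Lambda$, this gives $[X]=q\,[(X,f)_\Lambda]$. We also have $[X]=q\,[X^0]$, and the Grothendieck group is torsion-free.
\end{proof}

\section{Cyclic operators and torsion in braided categories}\label{sec:cyclic}

Throughout this section, $\cB$ is a braided tensor category with braiding $\beta$.

\subsection{The cyclic operator}
For objects $V_1,\dots,V_q$, consider the isomorphism
\begin{equation}\label{tau}
\tau=\beta_{V_1\otimes\cdots\otimes V_{q-1},\,V_q}\colon\;
V_1\otimes\cdots\otimes V_q\longrightarrow V_q\otimes V_1\otimes\cdots\otimes V_{q-1}.
\end{equation}
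It is natural in each argument separately. If all arguments equal $V$, it is an automorphism $\tau_V$ of $V^{\otimes q}$, which we call the \emph{cyclic operator}. We make no assumption on its order. Define
\begin{equation}\label{delta}
\delta(V)=\big[(V^{\otimes q},\tau_V)_\Lambda\big]\in\Gr(\cB).
\end{equation}

\begin{lem}\label{class}
The element $\delta(V)$ depends only on the class $[V]\in\Gr(\cB)$.
\end{lem}

\begin{proof}
Choose a composition series $0=V_0\subset\cdots\subset V_\ell=V$, and put $W_i=V_i/V_{i-1}$ and $W=\bigoplus_iW_i$. Up to isomorphism, $W$ depends only on $[V]$, so it suffices to show that $\delta(V)=\delta(W)$.

For $\mathbf i=(i_1,\dots,i_q)\in\{1,\dots,\ell\}^q$, write $|\mathbf i|=i_1+\cdots+i_q$ and
\[
V_{\mathbf i}=V_{i_1}\otimes\cdots\otimes V_{i_q},\qquad
W_{\mathbf i}=W_{i_1}\otimes\cdots\otimes W_{i_q}.
\]
By biexactness, $V_{\mathbf i}$ is a subobject of $V^{\otimes q}$, and the kernel of the projection $V_{\mathbf i}\to W_{\mathbf i}$ is the sum of the $q$ subobjects obtained by lowering one index by $1$. Filter $V^{\otimes q}$ by $F_s=\sum_{|\mathbf i|\le s}V_{\mathbf i}$. The inclusions then induce epimorphisms
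\begin{equation}\label{graded}
\bigoplus_{|\mathbf i|=s}W_{\mathbf i}\longrightarrow F_s/F_{s-1}.
\end{equation}
Summed over $s$, both sides have class $[V]^q$, so all the maps \eqref{graded} are isomorphisms.

By naturality of \eqref{tau}, the operator $\tau_V$ maps $V_{\mathbf i}$ onto the subobject given by the cyclically shifted index, compatibly with the projections to $W_{\mathbf i}$ and to its shift. Therefore $\tau_V$ preserves the filtration, and \eqref{graded} identifies the induced automorphism of the associated graded object with $\tau_W$. Additivity along stable filtrations now gives $\delta(V)=\delta(W)$.
\end{proof}

\subsection{An additive $q$-derivation}
Consider the integer polynomial
\[
w(x,y)=\frac{(x+y)^q-x^q-y^q}{q}=\sum_{j=1}^{q-1}\frac1q\binom qj x^jy^{q-j},
\]
which is divisible by $xy$.

\begin{lem}\label{sum}
For all $V,W\in\cB$, one has
\[
\delta(V\oplus W)=\delta(V)+\delta(W)+w([V],[W]).
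\]
\end{lem}

\begin{proof}
The object $(V\oplus W)^{\otimes q}$ is the direct sum of the tensor products indexed by words of length $q$ in two letters. By naturality, the cyclic operator maps each summand isomorphically onto the one indexed by the shifted word. The two constant words contribute $\delta(V)$ and $\delta(W)$.

Since $q$ is prime, the other words fall into orbits of length $q$. For $0<j<q$, there are $\frac1q\binom qj$ orbits of words containing the letter $V$ exactly $j$ times. By Lemma \ref{free} and commutativity of $\Gr(\cB)$, each of them contributes $[V]^j[W]^{q-j}$.
\end{proof}

\begin{prop}\label{derivation}
The assignment \eqref{delta} extends to a map $\delta\colon\Gr(\cB)\to\Gr(\cB)$ such that, for all $x,y\in\Gr(\cB)$ and $N\in\Z$,
\begin{align}
\delta(x+y)&=\delta(x)+\delta(y)+w(x,y),\label{add}\\
\delta(Nx)&=N\delta(x)+\frac{N^q-N}{q}\,x^q.\label{mult}
\end{align}
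Moreover, $\delta(J_\cI)\subseteq J_\cI$ for every tensor ideal $\cI$.
\end{prop}

\begin{proof}
By Lemmata \ref{class} and \ref{sum}, the element $\psi(V)=[V]^q-q\,\delta(V)$ depends only on $[V]$ and is additive on direct sums. Hence $\psi$ extends to an additive endomorphism of $\Gr(\cB)$. The congruence $\psi(x)\equiv x^q$ modulo $q$ holds for classes of objects, and so for all $x$, because both sides are additive modulo $q$. As $\Gr(\cB)$ is torsion-free, we may define
\[
\delta(x)=\frac{x^q-\psi(x)}{q}.
\]
This agrees with \eqref{delta} on classes of objects, and additivity of $\psi$ gives \eqref{add} and \eqref{mult}.

If $P\in\cI$, then $\delta([P])$ is the class of a direct summand of $P^{\otimes q}$, so it lies in $J_\cI$. Every $x\in J_\cI$ has the form $[P]-[P']$ with $P,P'\in\cI$. By \eqref{add},
\[
\delta(x)=\delta([P])-\delta([P'])-w(x,[P']),
\]
and all three terms lie in $J_\cI$.
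\end{proof}

\begin{rem}
The map $\psi$ depends on the choice of $\Lambda$ and need not be multiplicative, so we do not obtain a $\delta$-ring. This is where a braiding differs from a symmetry. Multiplicativity will not be needed.
\end{rem}

\subsection{Nilpotence of torsion}

\begin{theorem}\label{nilpotent}
Let $\cI$ be a tensor ideal in a braided tensor category $\cB$, and let $q\ne p$ be a prime. If $x\in\Gr(\cB)$ and $a\geq0$ satisfy $q^ax\in J_\cI$, then
\[
x^{(q+1)^a}\in J_\cI .
\]
Consequently, every element of $\Gr(\cB)/J_\cI$ of finite additive order prime to $p$ is nilpotent.
\end{theorem}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Let $a\ge1$ and $N=q^a$. Proposition \ref{derivation} gives $\delta(Nx)\in J_\cI$. Multiplying \eqref{mult} by $x$ and using $Nx\,\delta(x)\in J_\cI$, we find
\[
\frac{N^q-N}{q}\,x^{q+1}=\big(q^{aq-1}-q^{a-1}\big)\,x^{q+1}\in J_\cI .
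\]
Since $aq-1\ge a$, the element $q^{aq-1}x^{q+1}$ lies in $J_\cI$. Hence so does $q^{a-1}x^{q+1}$, and the induction hypothesis applies to $x^{q+1}$.

For the last statement, write a torsion element as the sum of its primary components and recall that the ring is commutative.
\end{proof}

\subsection{Cartan determinants and centres}

\begin{cor}\label{braided}
If $\cB$ is a braided finite tensor category, then $o(\cB)$ is infinite or a power of $p$. Equivalently, the Cartan determinant of $\cB$ is zero or, up to sign, a power of $p$.
\end{cor}

\begin{proof}
Suppose that $o(\cB)=q^am$ is finite, where $q\neq p$ is a prime not dividing $m$. By Lemma \ref{transfer}(1) and Theorem \ref{nilpotent}, the element $m\cdot1$ is nilpotent in $\Gr(\cB)/J(\cB)$. So $q^am$ divides a power of $m$, which forces $a=0$.
\end{proof}

Together with Lemma \ref{transfer}, this yields a statement in which no braiding is assumed.

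\begin{cor}\label{centre}
Let $\cC$ be a finite tensor category whose centre has a nonsingular Cartan matrix. Then $o(\cZ(\cC))$ is a power of $p$. It is a multiple of the Cartan exponent of every finite tensor category $\cD$ Morita equivalent to $\cC$, and of every exact $\cD$-module category.
\end{cor}

Theorem \ref{nilpotent} also says something when the Cartan matrix is singular.

\begin{cor}
Let $\cB$ be a braided finite tensor category and $q\ne p$ a prime. Every ring homomorphism $\varphi\colon\Gr(\cB)\to\overline{\mathbb F}_q$ that vanishes on projective objects factors through a homomorphism to an order in a number field that vanishes on projective objects.
\end{cor}

\begin{proof}
On $\Gr(\cB)/J(\cB)$, the map $\varphi$ kills the $q$-primary torsion because this is nilpotent, and it kills the remaining torsion because $\overline{\mathbb F}_q$ has characteristic $q$. It therefore factors through the torsion-free quotient $R$, a commutative ring that is free of finite rank over $\Z$. The kernel contains a minimal prime $\mathfrak p$ of $R$. Elements of a minimal prime are zero divisors, so $\mathfrak p\cap\Z=0$, and $R/\mathfrak p$ is an order in a number field.
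\end{proof}

\begin{rem}
Theorem \ref{nilpotent} cannot be improved in either of the two obvious ways. For $q=p$ it fails, since the cyclic group of order $p$ has $\Gr/J=\Z/p$. Torsion prime to $p$ need not vanish either. For the small quantum group of $\mathfrak{sl}_2$ at a complex root of unity of odd order, each non-simple indecomposable projective has class $2([V]+[V'])$, where $V$ and $V'$ are the two simple modules in its block. The element $[V]+[V']$ then has order two modulo projectives.
\end{rem}

\section{Hopf orders}\label{sec:orders}

Let $\cO$, $H$, $n$, and $\oH$ be as in Theorem \ref{B}. Write $K$ for the fraction field of $\cO$ and $H_K=K\otimes_\cO H$. Replacing $K$ by a finite extension does not change $\oH$, so we assume that $H_K$ is split.

\subsection{The decomposition triangle}
Put
\[
A=\Gr(H_K\lmod),\qquad \oA=\Gr(\oH\lmod),\qquad K_0=K_0(\oH\lmod).
\]
Reducing lattices, and lifting projective modules, gives the usual maps
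\[
K_0\xrightarrow{\ e\ }A\xrightarrow{\ d\ }\oA,\qquad c=d\circ e.
\]
Let $V$ run over the simple $H_K$-modules and $S$ over the simple $\oH$-modules. Brauer reciprocity, which holds for orders in split semisimple algebras with split reduction \cite[\S18]{CR}, states that
\begin{equation}\label{reciprocity}
d[V]=\sum_Sd_{VS}[S]\quad\text{and}\quad e(P_S)=\sum_Vd_{VS}[V]
\end{equation}
with the same integers $d_{VS}$.

Equip $A$ with the positive definite form for which the $[V]$ are orthonormal, and pair $K_0$ with $\oA$ by $\langle P_S,[S']\rangle=\delta_{S,S'}$. Then \eqref{reciprocity} says that
\begin{equation}\label{adjoint}
\langle e(u),x\rangle=\langle u,d(x)\rangle\qquad(u\in K_0,\ x\in A).
\end{equation}

Tensor products and duals of lattices are lattices. Hence $d$ is a unital ring homomorphism that commutes with the maps $*$ induced by duality. On $A$, the map $*$ is an anti-involution, and
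\begin{equation}\label{star}
\langle xy,y'\rangle=\langle y,x^*y'\rangle,\qquad \langle x,y\rangle=t(x^*y),
\end{equation}
where $t(x)$ is the coefficient of the trivial module in $x$. In particular, $A_\Q=\Q\otimes A$ is a semisimple algebra.

\subsection{Nonsingularity}

\begin{prop}\label{nonsingular}
The Cartan matrix of $\oH$ is nonsingular.
\end{prop}

\begin{proof}
Consider the Casimir element $b=\sum_V[V][V^*]\in A$. By \eqref{star},
\[
\langle bx,x\rangle=\sum_V\big\langle[V^*]x,[V^*]x\big\rangle\ge\langle x,x\rangle
\]
for all $x\in A_\Q$. Thus left multiplication by $b$ is bijective on $A_\Q$, and there are $b'\in A$ and an integer $N\ge1$ with $bb'=N\cdot1$. On the other hand, \eqref{reciprocity} gives
\[
d(b)=\sum_{V,S}d_{VS}\;d[V]\,[S^*]=\sum_S de(P_S)\,[S^*]=\sum_S[P_S\otimes S^*],
\]
which is the class of a projective module. Therefore $N\cdot1=d(b)d(b')$ lies in $J(\oH\lmod)$, and Lemma \ref{transfer}(1) completes the proof.
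\end{proof}

\subsection{Elementary divisors}
By Proposition \ref{nonsingular}, there is a unique element
\[
u=\sum_Su_SP_S\in\Q\otimes K_0\qquad\text{with}\qquad c(u)=1 .
\]
By Lemma \ref{transfer}(1), the Cartan exponent $o(\oH\lmod)$ is the least common denominator of the $u_S$. Put $z=e(u)\in A_\Q$.

\begin{lem}\label{idempotent}
The element $z$ is a central idempotent with $z^*=z$, and $d$ restricts to an isomorphism of algebras $zA_\Q\to\oA_\Q$.
\end{lem}

\begin{proof}
Since $c=de$ is rationally bijective, $d\colon A_\Q\to\oA_\Q$ is surjective. Its kernel is $(1-z')A_\Q$ for a central idempotent $z'$, so $d$ maps $z'A_\Q$ isomorphically onto $\oA_\Q$. The kernel is stable under $*$, whence $z'^*=z'$. By \eqref{star}, the orthogonal complement of the kernel is therefore $z'A_\Q$.

By \eqref{adjoint}, the image of $e$ is orthogonal to the kernel of $d$, so $z\in z'A_\Q$. Finally, $d(z)=1=d(z')$ gives $z=z'$.
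\end{proof}

Sending a module to its character defines a ring homomorphism $A\to H_K^*$. Through it, $A_\Q$ acts on $H_K^*$ by left multiplication.

\begin{prop}\label{divides}
The Cartan exponent $o(\oH\lmod)$ divides $n$.
\end{prop}

\begin{proof}
Fix a simple $\oH$-module $S$, and let $x\in zA_\Q$ be the element with $d(x)=[S]$. By \eqref{adjoint}, \eqref{star}, and Lemma \ref{idempotent},
\[
u_S=\langle u,d(x)\rangle=\langle z,x\rangle=t(zx)=t(x).
\]
By \eqref{regular}, the rational number $nu_S$ is therefore the trace of $x$ on $H_K^*$, which equals its trace on $zH_K^*$.

Now $zH_K^*$ is a unital module over $zA_\Q\cong\oA_\Q$, on which $x$ acts as $[S]$. The ring $\oA$ is finitely generated as an abelian group, so $[S]$ satisfies a monic polynomial with integer coefficients. Its eigenvalues, and hence its trace, are algebraic integers. It follows that $nu_S\in\Z$ for every $S$.
\end{proof}

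So far, nothing excludes the prime divisors of $n$ other than $p$. For this we pass to the centre.

\begin{theorem}\label{brauer}
The Cartan exponent of $\oH\lmod$ is a power of $p$ dividing $n$. If $\cD$ is a finite tensor category Morita equivalent to $\oH\lmod$ and $\cM$ is an exact $\cD$-module category, then $o(\cD)$ and $o(\cM)$ are powers of $p$ dividing $n^2$.
\end{theorem}

\begin{proof}
By \S\ref{app:double}, the Drinfel'd double $D(H)$ is a Hopf algebra over $\cO$, free of rank $n^2$, with semisimple generic fibre and with reduction $D(\oH)$. Propositions \ref{nonsingular} and \ref{divides} therefore apply to it, after a further finite extension of $K$ if necessary. Hence the braided category
\[
\cZ(\oH\lmod)\simeq D(\oH)\lmod
\]
has a finite Cartan exponent dividing $n^2$. By Corollary \ref{centre}, this exponent is a power of $p$ and a multiple of $o(\cD)$ and $o(\cM)$.

Taking $\cD=\oH\lmod$ shows that $o(\oH\lmod)$ is a power of $p$. It divides $n$ by Proposition \ref{divides}.
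\end{proof}

This proves Theorem \ref{B}. By \eqref{reciprocity}, the Cartan matrix of $\oH$ is positive semidefinite, so its determinant is itself a power of $p$, without a sign.

\subsection{The theorems of Swan and Frobenius}\label{sec:cons}
The first consequence needs only Proposition \ref{nonsingular}.

\begin{cor}\label{swan}
Let $R$ be any discrete valuation ring with fraction field $F$ of characteristic zero and residue field of characteristic $p>0$. Let $H'$ be a Hopf algebra over $R$, free of finite rank, such that $F\otimes_RH'$ is semisimple. If $P$ and $Q$ are projective $H'$-modules with $F\otimes_RP\cong F\otimes_RQ$, then $P\cong Q$.
\end{cor}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $R$. Choose a flat local extension $R\to\cO$, where $\cO$ is a complete discrete valuation ring with algebraically closed residue field $k$ \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. We may assume that the generic fibre of $H=\cO\otimes_RH'$ is split.

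The classes of $k\otimes_RP$ and $k\otimes_RQ$ in $K_0$ have the same image under $e$. Since $c=de$ is injective, so is $e$, and the two modules are isomorphic. The Noether--Deuring theorem gives $P/\mathfrak mP\cong Q/\mathfrak mQ$. By projectivity this isomorphism lifts to a homomorphism $P\to Q$. It is surjective by Nakayama's lemma, and hence bijective because $P$ and $Q$ are free $R$-modules of the same rank.
\end{proof}

\begin{cor}\label{frobenius}
Let $n_p$ be the largest power of $p$ dividing $n$.
\begin{enumerate}
\item One has $n_pz\in A$, and $n/n_p$ divides $\dim_K zH_K^*$.
\item The cokernel of the decomposition map $d\colon A\to\oA$ is annihilated by $n_p$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{brauer} gives $n_pu\in K_0$, whence $n_pz\in A$. By \eqref{regular},
\[
\dim_KzH_K^*=n\,t(z)=(n/n_p)\,t(n_pz),
\]
which proves (1). For (2), note that the image of $d$ contains that of $c=de$.
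\end{proof}

\begin{rem}
For $H=\cO G$, the idempotent $z$ is the characteristic function of the set of $p$-regular elements. Part (1) is then Frobenius' theorem that their number is divisible by the $p'$-part of $|G|$. In general, $z$ depends on the order $H$ and not only on $H_K$.
\end{rem}

\begin{rem}\label{heisenberg}
For group rings, $d$ is surjective; see \cite[\S4]{CNT} for a discussion of the related Swan property of orders. For Hopf orders, the $p$-torsion allowed by part (2) does occur.

Let $G$ be a nonabelian group of order $p^3$ with centre $Z$, and assume that $K$ splits $G$ and contains the $p$-th roots of unity. Let $f_\lambda\in KZ$ be the primitive idempotent attached to a character $\lambda$ of $Z$. Then
\[
H=\bigoplus_\lambda\cO G\,f_\lambda
\]
is a Hopf order in $KG$, because $\Delta(f_\lambda)=\sum_\mu f_\mu\otimes f_{\lambda\mu^{-1}}$. Each summand is a twisted group ring of $G/Z$ whose cocycle takes values in the $p$-th roots of unity. Its reduction is therefore the local algebra $k[G/Z]$, with a single simple module $S_\lambda$ of dimension one.

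For $\lambda\ne1$, the algebra $KGf_\lambda$ is a matrix algebra of size $p$, whose simple module reduces to $p[S_\lambda]$. The cokernel of $d$ is thus $(\Z/p)^{p-1}$. The Cartan matrix is $p^2$ times the identity, so the Cartan exponent may also be a proper divisor of $n_p$.
\end{rem}

\begin{rem}\label{open}
We do not know whether the Cartan determinant of \emph{every} finite tensor category is zero or, up to sign, a power of the characteristic. Corollary \ref{centre} does not decide this, since a category with nonsingular Cartan matrix may have a centre with singular Cartan matrix. For example, let $\mathfrak b$ be the nonabelian restricted Lie algebra of dimension two. The dual of its restricted enveloping algebra is local, with Cartan matrix $(p^2)$. The restricted enveloping algebra itself has a singular Cartan matrix, and by Lemma \ref{transfer}(3) so does their common centre.
\end{rem}

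\appendix

\section{Semisimple Hopf algebras and their doubles}\label{app}

\subsection{The regular character}
Let $L$ be a semisimple Hopf algebra of dimension $n$ over a field of characteristic zero, and let $h\in L$ be the integral with $\varepsilon(h)=1$. By the theorems of Larson and Radford \cite{LR1,LR2}, the dual $L^*$ is semisimple, the antipode is an involution, and left multiplication by $f\in L^*$ has trace $n\,f(h)$ on $L^*$.

The element $h$ acts on every $L$-module $V$ as a projection onto the invariants. So the character $\chi_V$ satisfies $\chi_V(h)=\dim\Hom_L(\one,V)$. For $L=H_K$, in the notation of \S\ref{sec:orders}, this gives
\begin{equation}\label{regular}
\Tr\big(x\mid H_K^*\big)=n\,t(x)\qquad(x\in A_\Q).
\end{equation}

\subsection{The Drinfel'd double}\label{app:double}
A Hopf algebra $H$ that is free of finite rank over $\cO$ has a bijective antipode \cite{Par}. The usual formul\ae\ \cite[Ch.~IX]{Kas} therefore define a Hopf algebra $D(H)$ on $H^*\otimes_\cO H$, and its formation commutes with base change.

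For a finite-dimensional Hopf algebra $L$ over a field, the category $D(L)\lmod$ is equivalent to the centre $\cZ(L\lmod)$ \cite[Ch.~XIII]{Kas}. The double $D(L)$ is semisimple if both $L$ and $L^*$ are \cite{Rad}. By the preceding subsection, this applies to every semisimple $L$ in characteristic zero.

\end{document}
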